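# Load balancing with abandonment: an optimal approximation at every load

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jhunjhunwala, Zubeldia and Maguluri proved three weak limit theorems for stationary join-the-shortest-queue (JSQ) systems with abandonment, one for each of three scaling regimes. We replace them by one non-asymptotic estimate. The *unscaled* queue lengths can be coupled with a single truncated Gaussian variable so that the largest error is $O(\log 2n)$ plus a term with an exponential tail. The constants do not depend on the load, the abandonment rate or the number $n$ of servers, and the order of the bound is optimal. For the M/M model we also prove resource pooling with a relative error that is uniform over the whole tail, and we find the tails of the shortest and longest queues up to constant factors.

## 1. Model and results

### 1.1 The model

There are $n\ge1$ queues with lengths $q\in\mathbb Z_+^n$, and an abandonment parameter $\gamma\in(0,1]$. The inputs are independent copies of a vector $(a,s)\in\mathbb Z_+\times\mathbb Z_+^n$ of arrivals and potential services. The coordinates of $(a,s)$ may be dependent. The arrivals join a queue $i^*$, drawn from a probability vector $\mathbf p(q)$ independently of $(a,s)$. A transition is

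$$q'=(q+ae_{i^*}-s-d)^+ .\tag{1}$$

We treat two models together.

* **Slotted model.** Transition (1) occurs once per slot, with independent $d_j\sim\mathrm{Bin}(q_j,\gamma)$. This is the model of [1].
* **Continuous-time model.** Transition (1) occurs with $d=0$ at rate $1$. For each $j$, it occurs with $(a,s,d)=(0,0,e_j)$ at rate $\gamma q_j$. When the input $(a,s)$ is always a unit vector, we call this the *M/M model*. It is the model of [2], with time normalized so that $\lambda+\mu=1$.

Put $Q=\sum_jq_j$, $|s|=\sum_js_j$ and $w=a-|s|$. Let

$$\lambda=Ea,\qquad \mu_j=Es_j,\qquad \mu=\sum_j\mu_j,\qquad \nu=\lambda-\mu,\qquad \nu^\pm=\max(\pm\nu,0).$$

Let $\sigma^2=\operatorname{Var}w$ in the slotted model and $\sigma^2=Ew^2$ in continuous time. Define

$$v=\frac{\sigma^2+\nu^+}{2},\qquad \varepsilon=\sqrt\gamma+\nu^-,\qquad Y\sim N\!\left(\frac\nu\gamma,\frac v\gamma\right)\text{ conditioned to be positive.}$$

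Fix $\kappa\in(0,1)$. We assume nondegenerate inputs with light tails, and a routing rule that favors short queues.

**(A)** $\lambda\ge\kappa$, $\ v\ge\kappa$, $\ Ee^{\kappa(a+|s|)}\le1/\kappa$, and for all $j$, $\ \mu_j\ge\kappa/n$ and $Ee^{\kappa s_j}\le1+1/(\kappa n)$.

**(B)** Put $r_j=\max(\lambda,\mu)\,p_j(q)-\mu_j-\nu^+/n$, so that $\sum_jr_j=0$. For every $q$ and every set of the form $J=\{j:q_j>t\}$,
$$\sum_{j\in J}r_j\le-\kappa\,|J|(n-|J|)/n^2 .$$

Under (A), JSQ satisfies (B) with any tie-breaking rule, because it never routes into $J$ unless $|J|=n$. If the $\mu_j$ are equal, joining the shortest of two or more uniformly sampled queues also satisfies (B), because $\sum_Jp_j\le(|J|/n)^2$. For fixed $n$ and bounded inputs, (A) only asks that $\lambda$, $v$ and the $\mu_j$ stay away from zero.

From now on, $q$ has any stationary law of the chain.

### 1.2 Previous results

Jhunjhunwala, Zubeldia and Maguluri [1] treat slotted JSQ with fixed $n$ and bounded inputs. They let $\gamma\to0$ with $\nu$ following a power law in $\gamma$. In three separate regimes they obtain exponential, truncated Gaussian and Gaussian limits, with convergence of moments but no stated rates. They bound the second moment of the queue-length differences and describe the obstacle to an exponential moment bound.

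The strongest later results I know of are those of Wang and Maguluri [2]. They treat M/M JSQ in heavy overload, where $\nu\gtrsim\gamma^{\alpha}$ with $\alpha<1/2$, and prove Wasserstein-$p$ bounds with explicit constants. At $z$ standard deviations, they approximate the tail by the Gaussian tail with relative error
$$O\big(\sqrt\gamma\,(z^5+\log^2(1/\gamma))\big),\qquad z\asymp\gamma^{-\delta},\quad \delta<\min(1/4-\alpha/2,\ 1/10).$$
For larger $z$ their upper bounds weaken to sub-Weibull decay, which they believe is not tight. They list the corresponding lower bounds as open.

For a single queue, approximations that are uniform in the load were obtained by Braverman, Dai and Feng [3] and by Huang and Gurvich [4]. Without abandonment, Jhunjhunwala, Hurtado-Lange and Maguluri [5] prove tail bounds and an exponential limit for homogeneous M/M JSQ at load $1-n^{-\alpha}$, $\alpha>1$.

### 1.3 New results

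**Theorem 1.** *Assume (A) and (B), in either model. There are $c,C>0$, depending only on $\kappa$, and a coupling of $q$ and $Y$ such that*

$$P\Big(\max_j\big|q_j-Y/n\big|>C\log(2n)+t\Big)\le e^{-ct}\qquad\text{for all }t\ge0.\tag{2}$$

*In particular, $\big\|\max_j|q_j-Y/n|\big\|_{L^p}\le C(p+\log n)$ for all $p\ge1$.*

No relation between $n$, $\gamma$ and $\nu$ is assumed. Section 8 shows that both terms of $p+\log n$ are necessary, already for JSQ.

The first corollary contains the nondegenerate case of the main theorem of [1]. It needs neither power laws nor bounded inputs, and it allows $n$ to grow. Write $\beta=\nu/\sqrt{v\gamma}$.

**Corollary 2.** *Take a sequence of systems with the same $\kappa$, with $\varepsilon n\log(2n)\to0$ and $\beta\to\beta_\infty$. Define $\tilde q_j$ and $\Upsilon$ as follows.*

| $\beta_\infty$ | $\tilde q_j$ | law of $\Upsilon$ |
|---|---|---|
| $-\infty$ | $n\nu^-q_j/v$ | $\mathrm{Exp}(1)$ |
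| finite | $n\sqrt{\gamma/v}\;q_j$ | $N(\beta_\infty,1)$ conditioned to be positive |
| $+\infty$ | $\sqrt{\gamma/v}\,(nq_j-\nu/\gamma)$ | $N(0,1)$ |

*There are couplings under which $\max_j|\tilde q_j-\Upsilon|\to0$ in $L^p$ for every $p<\infty$.*

**Corollary 3.** *Let $\nu\ge0$, let $\phi\in\mathbb R^n$ satisfy $\sum_j\phi_j=1$, and put $S=\sqrt{\gamma/v}\,(n\langle\phi,q\rangle-\nu/\gamma)$. Let $\Phi$ be the standard normal distribution function. With constants depending on $\kappa,n,\phi$, for $\gamma\le c$ and $0\le z\le c\gamma^{-1/2}$,*

$$\left|\log\frac{P(S>z)}{(1-\Phi(z))/\Phi(\beta)}\right|\le C\sqrt\gamma\,(1+z)\big(z^2+\log(1/\gamma)\big).$$

So the tail ratio tends to one in the classical Cramér range $z=o(\gamma^{-1/6})$, at every level of overload. Also $\log P(S>z)\sim-z^2/2$ throughout $1\ll z\ll\gamma^{-1/2}$.

For the M/M model we can treat all levels. Let $X$ have the law
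$$\pi(x)\propto\prod_{i=1}^x\frac{\lambda}{\mu+\gamma i},\qquad x\in\mathbb Z_+ .$$

**Theorem 4.** *Consider M/M JSQ with $n\ge2$ under (A). With constants depending only on $\kappa$ and $n$, for every integer $k\ge0$,*

$$1\le\frac{P(Q\ge k)}{P(X\ge k)}\le1+C\varepsilon,$$

$$P(q_{\min}\ge k)\asymp(1+\gamma k)\,P(q_{\max}>k)\asymp P(X\ge nk).$$

*In particular, for fixed rates, any probability vector $\phi$ and any $y>\nu^+/n$,*

$$\lim_{\gamma\to0}\gamma\log P\big(\gamma\langle\phi,q\rangle\ge y\big)=-\int_{\nu^+}^{ny}\log\frac{\mu+u}{\lambda}\,du.\tag{3}$$

Thus the tails are of Poisson type. Corollary 3 gives the matching bounds left open in [2] for moderate deviations. Theorem 4 gives them for large deviations in nonnegative directions. Unlike [2], we do not compute the constants.

**Method.** We compare $q$ with $Q/n$, then $Q$ with a pooled queue, and then the pooled queue with $Y$. The potential in Section 3 is in the spirit of [5, 6]. The pooled lower bound is standard [7]. The kernel in Section 5 is a discrete relative of zero biasing [8], and the interpolation there is Moser's [9]. The form of (2) is modeled on [10].

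## 2. Preliminaries

In Sections 2–5, the constants $c,C$ and those implied by $O(\cdot)$ depend only on $\kappa$, unless a subscript shows otherwise. By (A), $\lambda,\mu,v\le C$ and $\mu_j\le C/n$.

In the slotted model, $\mathsf E_q$ denotes expectation over one transition from $q$. In continuous time it denotes the sum over transitions weighted by their rates, including transitions with $q'=q$. Its total mass is then $1+\gamma Q$. In both models put
$$\mathcal Lf(q)=\mathsf E_q[f(q')-f(q)],\qquad \bar{\mathsf E}=E\,\mathsf E_q .$$
Stationary laws exist because $\mathcal LQ\le\lambda-\gamma Q$. Stationarity says that, for $f\ge0$,

$$\bar{\mathsf E}f(q')=\bar{\mathsf E}f(q)\le E[(1+Q)f(q)].\tag{4}$$

Hence $E\mathcal Lf=0$ whenever the right side is finite. By (6) below, this holds for every test function we use.

Put $\eta=ae_{i^*}-s-d$, $D=\sum_jd_j$ and $\xi=\sum_j\eta_j=w-D$. The law of $\xi$ depends only on $Q$, and we write $\mathsf E_x$ when $Q=x$. Let
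$$b(x)=\gamma x-\nu,\qquad m=\nu^+/\gamma .$$
Then

$$\mathsf E_x\xi=-b(x),\qquad \mathsf E_xe^{\kappa|\xi|}\le Ce^{2\gamma x},\qquad \mathsf E_x\xi^2=\begin{cases}\sigma^2+\gamma(1-\gamma)x+b(x)^2&\text{(slotted)},\\ \sigma^2+\gamma x&\text{(continuous)}.\end{cases}\tag{5}$$

The *pooled queue* is the chain $X'=(X+\xi)^+$, with $\xi$ governed by $\mathsf E_X$. It is the system with $n=1$ and service $|s|$, so it satisfies (A) and (B).

The stationary total $Q$ is stochastically dominated by the stationary total in the system without service. In that system, each job of age $t$ survives with probability $\rho_t=(1-\gamma)^t$ or $\rho_t=e^{-\gamma t}$. By convexity, $E(1+\rho_t(e^\kappa-1))^a\le1+\rho_t/\kappa$. The sum, or integral, of $\rho_t$ is $1/\gamma$. Therefore

$$Ee^{\kappa Q}\le e^{1/(\kappa\gamma)},\qquad EQ\le1/(\kappa^2\gamma).\tag{6}$$

We also have

$$P(|Y-m|>t)\le2e^{-\gamma t^2/(2v)}.\tag{7}$$

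For $\nu\ge0$ this holds because the conditioning event has probability at least $1/2$. For $\nu<0$, comparing densities shows that $Y$ is stochastically dominated by $|N(0,v/\gamma)|$. In that case it is also dominated by an exponential variable of mean $v/\nu^-$.

We need two elementary inequalities. First, for at most seven real numbers $t_l$ and coefficients $|\theta_l|\le\kappa/7$,

$$e^{\sum\theta_lt_l}-1\le\sum\theta_lt_l+C\sum\theta_l^2\big(e^{\kappa|t_l|}-1\big).\tag{8}$$

Indeed, with $\psi(u)=e^u-1-u$, the remainder is at most $\psi(7\max_l|\theta_lt_l|)$, and $\psi(tu)\le t^2\psi(u)$ for $0\le t\le1$ and $u\ge0$.

Second, if $g_j$ is a nondecreasing function of $q_j$, then (B) gives

$$\sum_jr_jg_j=\int_{\mathbb R}\sum_{j:g_j>t}r_j\,dt\le-\frac\kappa{n^2}\sum_{i,j}(g_i-g_j)^+ .\tag{9}$$

## 3. Exponential state space collapse

**Lemma 5.** *If $\nu\le-\delta<0$, then $E\sum_je^{c_\delta q_j}\le C_\delta n^2$ and $Ee^{c_\delta Y}\le2$.*

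*Proof.* The claim about $Y$ follows from the exponential domination above.

Put $U=\sum_je^{tq_j}$ and $x_j=e^{tq_j}/U$. By (9), $\mu\langle\mathbf p,\mathbf x\rangle\le\langle\boldsymbol\mu,\mathbf x\rangle$. Hence
$$\langle\mathbf p,\mathbf x\rangle\le C/n,\qquad \langle\lambda\mathbf p-\boldsymbol\mu,\mathbf x\rangle\le\frac\nu\mu\langle\boldsymbol\mu,\mathbf x\rangle\le-\frac{c\delta}n .$$
Abandonment only decreases $U$, and $e^{tu^+}\le1+e^{tu}$. So (8) and (A) give
$$\mathcal LU\le n+U(-c\delta t+Ct^2)/n .$$
Choose $t$ small and take expectations. ∎

Let $R=q_{\max}-q_{\min}$. The next lemma bounds an exponential moment of $R$, both in the stationary law and under a weight that favors small $Q$. The weighted version will control unused service.

**Lemma 6.** *For every sufficiently small $\theta>0$, if $\nu\ge-\theta$ and $0\le\alpha\le\theta^2/n$, then*
$$Ee^{\theta R-\alpha Q}\le C_\theta\,n^3\,Ee^{-\alpha Q}.$$

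*Proof.* On $\mathbb Z^n$ define
$$V=\sum_{i,j}e^{\theta(q_i-q_j)}=\sum_{i,j}\cosh\theta(q_i-q_j),\qquad F=Ve^{-\alpha Q}.$$
Taking positive parts does not increase any $|q_i-q_j|$ and does not decrease the total. So $F(q')\le F(q+\eta)$.

Let $\mathbf x$ and $\mathbf y$ be the probability vectors proportional to $(e^{\theta q_j})$ and $(e^{-\theta q_j})$. Then
$$\mathcal LF/F\le\sum_{i,j}x_iy_j\,\mathsf E_q\big[e^{\theta(\eta_i-\eta_j)-\alpha\xi}-1\big].$$

Suppose first that $\gamma Q\le4/\kappa^2$. Then $\mathsf E_q(e^{\kappa d_j}-1)\le C\gamma q_j$. Also $\mathsf E_q\eta=\mathbf r+(\nu^+/n)\mathbf 1-\nu^-\mathbf p-\gamma q$. Apply (8) to $\xi$ and to the arrival, service and abandonment parts of $\eta_i$ and $\eta_j$. Since $\nu^-\le\theta$ and $\alpha\le\theta^2/n$, we get

$$\mathcal LF/F\le-\theta G+C\theta^2\big(\langle\mathbf p+\gamma q,\mathbf x+\mathbf y\rangle+1/n\big),\tag{10}$$

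where
$$G=\langle\mathbf r,\mathbf y-\mathbf x\rangle+\gamma\langle q,\mathbf x-\mathbf y\rangle .$$

By (9), $\langle\mathbf r,\mathbf x\rangle\le0\le\langle\mathbf r,\mathbf y\rangle$. By monotonicity, $\langle q,\mathbf y\rangle\le Q/n\le\langle q,\mathbf x\rangle$. So both terms of $G$ are nonnegative, and
$$\kappa\langle\mathbf p,\mathbf x+\mathbf y\rangle\le\langle\mathbf r,\mathbf y-\mathbf x\rangle+C/n,\qquad \gamma\langle q,\mathbf x+\mathbf y\rangle\le\gamma\langle q,\mathbf x-\mathbf y\rangle+C/n .$$
The last term of (10) is therefore at most $C\theta^2(G+1/n)$. For small $\theta$,

$$\mathcal LF/F\le-\theta G/2+\theta\kappa/(16n).\tag{11}$$

Choose $l$ such that $q_l$ is a median of the coordinates. Then $\sum_{i,j}(x_i-x_j)^+\ge\frac n2(1-nx_l)$, and the same holds for $\mathbf y$. Moreover $x_ly_l=1/V$. If $V\ge4n^2$, one of $x_l,y_l$ is at most $1/(2n)$, and (9) gives $G\ge\kappa/(4n)$. If $V<4n^2$, we use only $G\ge0$. In both cases (11) yields

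$$\mathcal LF\le-\frac{\theta\kappa}{16n}F+ne^{-\alpha Q}.\tag{12}$$

Now suppose $\gamma Q>4/\kappa^2$. Since $F(q')\le n^2e^{\theta(Q+a)}$, we have $\mathcal LF+F\le Cn^2e^{\kappa Q/2}$. By (6) and Jensen's inequality,
$$E[e^{\kappa Q/2};\ \gamma Q>4/\kappa^2]\le e^{-1/(\kappa\gamma)}\le Ee^{-\alpha Q}.$$
Combine this with (12), $E\mathcal LF=0$ and $V\ge e^{\theta R}$. ∎

From now on $\theta\le1/2$ is a fixed small constant depending only on $\kappa$, and $\alpha=\theta^2/n$. If $q_{\min}=0$, then $R\ge Q/n$. So for $\nu\ge-\theta$, Lemma 6 gives

$$Ee^{\theta R}\le Cn^3,\qquad E\big[e^{\theta Q/(2n)};\ q_{\min}=0\big]\le Cn^3Ee^{-\alpha Q}.\tag{13}$$

## 4. Comparison with the pooled queue

**Lemma 7.** *If $\nu\ge-\theta$, then $q$ can be coupled with a stationary pooled queue $X\le Q$ so that, for all integers $\ell\ge0$,*
$$P(Q-X>\ell)\le Cn^9e^{-c\ell/n}.$$

*Proof.* In a state with $X\le Q$, mark $X$ of the $Q$ jobs. Let $D^*$ count the marked jobs that abandon, and put $X'=(X+w-D^*)^+$. Then $X$ is a pooled queue. Since $D-D^*\le Q-X$, we have $X'\le Q'$.

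Start with $q$ stationary and $X=0$. The time averages of the joint law are tight, and any limit point is stationary with the prescribed law for $q$. We use such a limit point.

Put $\Delta=Q-X$, and let $\mathcal U$ be the event that $q+\eta$ has a negative coordinate.

* Off $\mathcal U$, we have $Q'=Q+\xi$ and $\Delta'\le\Delta-(D-D^*)$.
* On $\mathcal U$, we have $q'_{\min}=0$ and $\Delta'\le Q'$.

Let $W=Ee^{-\alpha X}\ge Ee^{-\alpha Q}$. By (4) and (13),

$$B_\ell:=\bar{\mathsf E}[Q'+1;\ \mathcal U,\ Q'>\ell]\le E[(1+Q)^2;\ q_{\min}=0,\ Q>\ell]\le Cn^5e^{-c\ell/n}\,W.\tag{14}$$

*Case 1: $\gamma\ge1/4$ or $\nu\ge\kappa\alpha/8$.* In every transition,
$$(\Delta'-\ell)^+\le(\Delta-\ell)^+-\mathbf 1\{\Delta>\ell,\ D>D^*\}+Q'\,\mathbf 1\{\mathcal U,\ Q'>\ell\}.$$
When $\Delta\ge1$, the event $D>D^*$ has probability, or rate, at least $\gamma$. So stationarity gives $\gamma P(\Delta>\ell)\le B_\ell$.

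It remains to show $W\le Cn^2\gamma$. This is trivial if $\gamma\ge1/4$. Otherwise $\nu>0$, and (5) gives
$$\mathcal L(x-m)^2\le-\gamma(x-m)^2+\sigma^2+\gamma x$$
for the pooled queue. By (6), $E(X-m)^2\le C/\gamma$. Hence
$$W\le P(X<m/2)+e^{-\alpha m/2}\le\frac{C\gamma}{\nu^2}+\frac{2\gamma}{\alpha\nu}\le Cn^2\gamma .$$

*Case 2: $\gamma<1/4$ and $\nu<\kappa\alpha/8$.* Put $\hat X=X+w-D^*$. Call a transition an *underflow* if $\hat X<0$, and let $u_*=\bar{\mathsf E}\mathbf 1\{\hat X<0\}$ be the rate of underflows.

We first bound $W$ by $u_*$. Here $Ew^2\ge\sigma^2=2v-\nu^+\ge\kappa$. Using $e^t\ge1+t+t^2/2+t^3/6$ and the smallness of $\theta$,
$$Ee^{-\alpha w}-1\ge-\alpha\nu+\kappa\alpha^2/2-C\alpha^3\ge\kappa\alpha^2/4 .$$
Abandonment only increases $e^{-\alpha X}$. So stationarity of $e^{-\alpha X}$ and Cauchy–Schwarz give
$$\frac{\kappa\alpha^2}4W\le\bar{\mathsf E}[e^{-\alpha\hat X};\hat X<0]\le u_*^{1/2}\Big(\bar{\mathsf E}[e^{-2\alpha\hat X};\hat X<0]\Big)^{1/2}.$$
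The last expectation is at most $CW$. In continuous time this holds because an underflow has $D^*=0$. In the slotted model it holds because $\gamma+(1-\gamma)e^{-2\alpha}\le e^{-\alpha}$ for $\gamma\le1/4$ and $\alpha\le1$. Thus $W\le Cn^4u_*$.

Let $T(x)$ be the expected time to the first underflow of the pooled queue started at $x$, and put $T(x)=0$ for $x<0$. Every underflow leaves the queue at $0$. Decomposing the stationary process according to its last underflow before a fixed time gives $u_*T(0)\le1$.

The marking construction couples two pooled queues so that their difference is nonnegative and nonincreasing. It shows that $T$ is nondecreasing. It also shows that when the queue started at $0$ first underflows, the queue started at $x\ge1$ is at most $x-1$. So $T(x)\le T(0)+T(x-1)$, and
$$T(x)\le(x+1)/u_* .$$

First-step analysis gives $\mathsf E_x[T(x+\xi)-T(x)]=-1$ for $x\ge0$. In every transition,
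$$T(Q')\mathbf 1\{\Delta'>\ell\}\le T(Q+\xi)\mathbf 1\{\Delta>\ell\}+T(Q')\mathbf 1\{\mathcal U,\ Q'>\ell\}.$$
Stationarity of $T(Q)\mathbf 1\{\Delta>\ell\}$ now gives $P(\Delta>\ell)\le B_\ell/u_*$. Apply (14) and $W\le Cn^4u_*$. ∎

## 5. The pooled queue and the truncated Gaussian

**Proposition 8.** *A stationary pooled queue $X$ can be coupled with $Y$ so that $Ee^{c|X-Y|}\le C$.*

*Proof.* Let $\delta\in(0,1)$ be small, depending only on $\kappa$. It is fixed at the end of Step 3, and the constants in Steps 1–3 do not depend on it.

If $\nu\le-\delta/2$, any coupling works by Lemma 5. If $\gamma\ge\delta^2/100$, any coupling works by (6) and (7). So assume $\nu>-\delta/2$ and $\gamma<\delta^2/100$.

Let $\pi$ be the law of $X$. For $x\ge0$ put
$$h(x)=|b(x)|+\sqrt\gamma,\qquad L(x)=\frac1v\int_m^xb(y)\,dy .$$
Then $L$ is convex and nonnegative, $L(m)=0$, and $Y$ has density proportional to $e^{-L}$.

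Let $x_-$ and $x_+$ be the smallest and largest nonnegative integers at which $|b|\le\delta$, and put $I=[x_-,x_+]$. On $I$ we have $h\le2\delta$ and $\gamma x\le C$. The interval $I$ contains every $x\ge0$ with $|x-m|\le\delta/(3\gamma)$.

Say that $z\ge0$ lies *beyond* $x$ if $x$ is between $m$ and $z$. In that case $h(x)\le h(z)$ and

$$L(z)-L(x)\ge\frac{|b(z)|\,|z-x|}{2v}\ge\frac{\gamma(z-x)^2}{2v}.\tag{15}$$

**Step 1: an exact identity.** For integers $y\ge0$ and $t$, define
$$K_y(t)=\begin{cases}\mathsf E_y(\xi-t)^+,&t\ge0,\\ \mathsf E_y(t-\xi)^+,&t<0.\end{cases}$$
By (5) and $|\gamma y-\nu^+|\le|b(y)|$,

$$K_y(t)\le Ce^{2\gamma y-\kappa|t|},\qquad v_y:=\sum_tK_y(t)=\tfrac12\mathsf E_y[\xi(\xi+1)]=v+O\big(h(y)+h(y)^2\big).\tag{16}$$

For integers $x\ge-1$, put $k(x)=E[b(X);X>x]$. Since $X'\ge X+\xi$, stationarity gives $k(-1)\ge0$. For $x\ge0$ we have $(X'-x)^+=(X+\xi-x)^+$, so stationarity of $(X-x)^+$ gives

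$$k(x)=\sum_{y\ge0}\pi(y)K_y(x-y).\tag{17}$$

Next, $\mathsf E_y|\xi|\ge c$ for every $y$. This is clear if $|b(y)|\ge\kappa/2$. Otherwise (5) gives $\mathsf E_y|\xi|^3\le C$ and $\mathsf E_y\xi^2\ge(2v-\kappa/2)/2\ge c$, and Cauchy–Schwarz applies. By (17), $k(y)\ge\pi(y)\mathsf E_y\xi^+$. Therefore, for all $y\ge0$,

$$k(y-1)-k(y)=b(y)\pi(y),\qquad k(y-1)+k(y)\ge\pi(y)\,\mathsf E_y|\xi|\ge c\,\pi(y).\tag{18}$$

For small $\delta$, (18) gives $\pi\le Ck$ on $I$, so consecutive values of $k$ on $I$ differ by a factor of at most $e^{C\delta}$. Outside $I$, the function $k$ decreases as one moves away from $I$. Using (18) again,
$$\pi(y)\le Ck(x)e^{C\delta|x-y|}\qquad\text{for all integers }x\in I,\ y\ge0 .$$
In particular $k>0$ on $I$. Together with (16), this gives, for small $\delta$,

$$\pi(y)K_y(t)\le Ck(x)\,e^{\kappa|x-y|/2-\kappa|t|}\qquad(x\in I,\ y\ge0,\ t\in\mathbb Z).\tag{19}$$

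**Step 2: the shape of $k$.** On $I$ put $\rho=\pi/k\in[0,C]$, so that $k(y-1)/k(y)=1+b(y)\rho(y)$.

Fix integers $x_1<x_2$ in $I$. Put $J=\{x_1+1,\dots,x_2\}$ and $\bar h=\max(h(x_1),h(x_2))$, and let $\partial(x)$ be the distance from $x$ to $\mathbb Z\setminus J$. For $x,y\in J$,
$$|k(y)/k(x)-1|\le C\bar h\,|x-y|\,e^{\kappa|x-y|/2}.$$
Divide (17) by $k(x)$, and use (19) for the terms with $y\notin J$. For $x\in J$ this gives
$$1=\sum_{y\in J}\rho(y)K_y(x-y)+O\big(\bar h+e^{-c\partial(x)}\big).$$
Since $|b(x)-b(y)|=\gamma|x-y|$ and $\gamma\le\bar h^2$, (16) gives, for $y\in J$,
$$\sum_{x\in J}b(x)K_y(x-y)=v\,b(y)+O\big(\bar h^2+\bar he^{-c\partial(y)}\big).$$
Multiply the first of these two estimates by $b(x)$, sum over $x\in J$, and insert the second:
$$\sum_Jb=v\sum_Jb\rho+O(\bar h+\bar h^2|J|).$$
The left side is $v(L(x_2)-L(x_1))+O(\gamma|J|)$. Also $\sum_Jb\rho=\log(k(x_1)/k(x_2))+O(\bar h^2|J|)$. So the function $\chi(x)=\log k(\lfloor x\rfloor)+L(x)$ satisfies
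$$|\chi(x_2)-\chi(x_1)|\le C(\bar h+\bar h^2|x_2-x_1|).$$
This extends to real $x_1,x_2\in I$, because $|L'|\le Ch$ and $h$ changes by a factor of at most two over a unit distance. By (15), for $z\in I$ beyond $x$,

$$|\chi(z)-\chi(x)|\le Ch(z)\big(1+L(z)-L(x)\big).\tag{20}$$

**Step 3: smoothing $X$.** Given $X=y$, define an integer variable $\zeta$ and a weight $\omega_y$ as follows.

* If $|v_y-v|\le v/2$, let $\zeta$ have law $K_y(\cdot)/v_y$, and put $\omega_y=v/v_y$.
* Otherwise let $\zeta=0$ and $\omega_y=0$.

For small $\delta$, the first case includes every $y\in I$. So $\zeta$ has a uniform exponential tail on $\{X\in I\}$. In both cases, for $x\in I$,
$$|\omega_y-1|\le2|v_y-v|/v\le Ch(x)(1+|x-y|)^2 .$$

Let $g(x)=P(X+\zeta=x)$. For integers $x\in I$ we have $g(\pm x)=v^{-1}\sum_y\pi(y)\omega_yK_y(\pm x-y)$. So (17) and (19) give
$$g(x)=\frac{k(x)}v\big(1+O(h(x))\big),\qquad 0\le g(-x)\le Ck(x)e^{-cx}.$$

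Let $\tau$ be independent of $(X,\zeta)$, with density $(1-|t|)^+$, and put $Z=|X+\zeta+\tau|$. Then $|Z-X|\le|\zeta|+1$. The density $f$ of $Z$ is the linear interpolation of $g(x)+g(-x)$. For small $\delta$ it is continuous and positive on $I$, and
$$\varphi:=\log f+L+\log v-\chi(m)=\chi-\chi(m)+O(h+e^{-cx}).$$

Put $\Gamma(z)=h(z)(1+L(z))+e^{-cz}$. Now fix $\delta$ so that, in addition, $Ch\le1/2$ in (20). For $z\in I$ beyond $x$ we obtain

$$|\varphi(z)|\le C\Gamma(z),\qquad|\varphi(z)-\varphi(x)|\le C+\tfrac12\big(L(z)-L(x)\big).\tag{21}$$

**Step 4: transport on $I$.** For $0\le t\le1$, let $f_t$ be the probability density on $I$ proportional to $e^{-L+t\varphi}$. Thus $f_0$ and $f_1$ are the densities of $Y$ and $Z$ conditioned to lie in $I$. Evaluate the quantile functions of all the $f_t$ at one uniform random variable, and call the results $Y_t$.

Put $\bar\varphi_t=\int\varphi f_t$. Implicit differentiation gives $\frac d{dt}Y_t=u_t(Y_t)$, where
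$$u_t(x)=\frac1{f_t(x)}\int_x^{x_+}(\varphi-\bar\varphi_t)f_t=-\frac1{f_t(x)}\int_{x_-}^x(\varphi-\bar\varphi_t)f_t .$$

By (21), $f_t(z)/f_t(x)\le Ce^{-(L(z)-L(x))/2}$ for $z$ beyond $x$. Also

$$\int_{z\text{ beyond }x}\Gamma(z)\,e^{-(L(z)-L(x))/2}\,dz\le C(1+L(x)).\tag{22}$$

To see this, bound $1+L(z)$ by $C(1+L(x))e^{(L(z)-L(x))/4}$. For the part $|b|$ of $h$, use $|b|=v|L'|$. For the part $\sqrt\gamma$, use (15). The term $e^{-cz}$ is integrable on $[0,\infty)$.

Applying (22) at $x=m$, on both sides of $m$, gives $|\bar\varphi_t|\le Cf_t(m)$. On the interval $[m,m+1/h(m)]\subset I$ we have $L\le C$, so $f_t\ge cf_t(m)$ there by (21). Hence $f_t(m)\le Ch(m)$, and so $|\bar\varphi_t|\le C\Gamma(z)$ for all $z\in I$.

Use the first formula for $u_t$ when $x\ge m$ and the second when $x<m$. By (22),
$$|u_t(x)|\le C(1+L(x)).$$
Since $|L'|\le C$ on $I$, Gronwall's inequality gives $1+L(Y_t)\le C(1+L(Y_0))$. Therefore

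$$|Y_1-Y_0|\le C(1+L(Y_0)).\tag{23}$$

Convexity gives $L(x)/2\ge L((x+m)/2)$, so $\int_Ie^{-L/2}\le2\int_Ie^{-L}$. That is, $Ee^{L(Y_0)/2}\le2$.

**Step 5: removing the conditioning.** By (6), $k\le E|b(X)|\le C$. By (20), $k(z)\le Ce^{-L(z)/2}$ for integers $z\in I$.

Put $z_+=\lceil m+\delta/(8\gamma)\rceil$ and $z_-=\lfloor m-\delta/(8\gamma)\rfloor$. The definition of $k$ gives $k(z_+)\ge(\delta/8)P(X>z_+)$. If $z_-\ge0$, it also gives
$$k(z_-)\ge k(z_-)-k(-1)\ge(\delta/8)P(X\le z_-).$$
With (15), these imply $P(|X-m|>\delta/(6\gamma))\le Ce^{-c/\gamma}$.

Glue the couplings above so that $Y_1=Z$ when $Z\in I$, and $Y_0=Y$ when $Y\in I$. Let $\mathcal B$ be the event that one of $X,Y,Z$ lies outside $I$. The preceding bound, the exponential tail of $\zeta$ and (7) give $P(\mathcal B)\le Ce^{-c/\gamma}$.

Off $\mathcal B$, (23) gives
$$|X-Y|\le1+|\zeta|\mathbf 1\{X\in I\}+C(1+L(Y_0)),$$
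and the right side has a bounded exponential moment. On $\mathcal B$, Hölder's inequality, (6) and (7) give
$$E[e^{t(X+Y)};\mathcal B]\le Ce^{-c/\gamma+Ct/\gamma}\le C$$
for a small constant $t>0$. ∎

## 6. Proofs of Theorem 1 and its corollaries

*Proof of Theorem 1.* If $\nu<-\theta$, take any coupling and use Lemma 5. Otherwise glue the couplings of Lemma 7 and Proposition 8 along $X$. Then
$$\max_j|q_j-Y/n|\le R+\frac{Q-X}n+\frac{|X-Y|}n .$$
The three terms are controlled by (13), Lemma 7 and Proposition 8. In both cases,
$$P\big(\max_j|q_j-Y/n|>t\big)\le Cn^9e^{-ct}.$$
This implies (2), and integration gives the $L^p$ bound. ∎

*Proof of Corollary 2.* Let $\tilde Y$ be the result of replacing $q_j$ by $Y/n$ in the formula for $\tilde q_j$. By Theorem 1,
$$\big\|\max_j|\tilde q_j-\tilde Y|\big\|_{L^p}\le Cn\varepsilon(p+\log n)\to0 .$$
In the three cases, the density of $\tilde Y$ is proportional to, respectively,
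$$e^{-x-x^2/(2\beta^2)}\mathbf 1_{x>0},\qquad e^{-(x-\beta)^2/2}\mathbf 1_{x>0},\qquad e^{-x^2/2}\mathbf 1_{x>-\beta}.$$
By dominated convergence, $\tilde Y$ converges to $\Upsilon$ in law and with all moments. So it converges in every $L^p$ under the quantile coupling. ∎

*Proof of Corollary 3.* Put $\tilde Y=\sqrt{\gamma/v}\,(Y-m)$ and
$$\Psi(u)=P(\tilde Y>u)=\min\{1,(1-\Phi(u))/\Phi(\beta)\}.$$
The Mills ratio bound gives $|(\log\Psi)'(u)|\le1+|u|$. Theorem 1 gives $P(|S-\tilde Y|>t)\le Ce^{-ct/\sqrt\gamma}$.

Take $t=C_1\sqrt\gamma\,(z^2+\log(1/\gamma))$, with $C_1$ so large that this probability is at most $\gamma e^{-4z^2}$. In the stated range $t\le1+z$, so $\Psi(z+t)\ge ce^{-4z^2}$. Hence
$$(1-C\gamma)\Psi(z+t)\le P(S>z)\le(1+C\gamma)\Psi(z-t).$$
Finally, $|\log\Psi(z\pm t)-\log\Psi(z)|\le C(1+z)t$. ∎

## 7. Proof of Theorem 4

In this section constants may also depend on $n$. Recall that $\lambda+\mu=1$, so $\varepsilon\le2$.

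**The pooled law.** The law $\pi$ is log-concave with mode $x_0=\lfloor m\rfloor$. Put
$$H(x)=\frac{\pi(x_0)}{\pi(\max(x,x_0))}=\prod_{i=1}^x\max\Big(1,\frac{\mu+\gamma i}\lambda\Big).$$
Then $\log H$ is convex and $H(0)=1$.

We have $H(x_0+i)\le\exp(C(\varepsilon i+\varepsilon^2i^2))$. So $H(x)\le C$ for $x\le x_0+\max(2n^2,1/\varepsilon)$, and consequently $\pi(x_0)\le C\varepsilon$.

For $x\ge x_0$, log-concavity gives $\pi(x+i)/\pi(x)\le\pi(x_0+i)/\pi(x_0)$. Summing over $i\ge0$ gives the first bound below, and unimodality gives the second:

$$P(X\ge x)\le1/H(x),\qquad P(X<x)\le xH(x)\,\pi(x-1).\tag{24}$$

**The likelihood ratio.** Let $\iota(x)=E[\sum_j\mu_j\mathbf 1\{q_j=0\};\,Q=x]$. Balance across a level of $Q$ reads
$$\lambda P(Q=x-1)=(\mu+\gamma x)P(Q=x)-\iota(x).$$
So $u(x)=P(Q=x)/\pi(x)$ satisfies
$$u(x)-u(x-1)=\frac{\iota(x)}{\lambda\pi(x-1)}\ge0 .$$
In particular $Q$ stochastically dominates $X$. Put $M=\sup_xu(x)\in[1,\infty]$. Since $\sum_y\pi(y)u(y)=1$, (24) gives

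$$M-1=\sum_{x\ge1}\frac{\iota(x)P(X<x)}{\lambda\pi(x-1)}\le C\sum_{x\ge1}x\,\iota(x)H(x).\tag{25}$$

**Two bounds on $\iota$.** We have $\iota(x)\le P(Q=x,\ q_{\min}=0)$ and $Ee^{-\alpha Q}\le Ee^{-\alpha X}\le C\pi(x_0)\le C\varepsilon$. So (13) gives

$$\iota(x)\le C\varepsilon e^{-cx}\tag{26}$$

when $\nu\ge-\theta$. When $\nu<-\theta$, (26) follows from Lemma 5, because then $\varepsilon\ge\theta$.

Under JSQ, balance across level $l$, summed over the queues, reads
$$\sum_j(\mu_j+\gamma(l+1))P(q_j=l+1)=\lambda P(q_{\min}=l).$$
Summing over $l\ge k$ gives

$$(1+\gamma k)P(q_{\max}>k)\le CP(q_{\min}\ge k)\le CP(Q\ge nk).\tag{27}$$

If $Q=x$ and some queue is empty, then $q_{\max}\ge\lceil x/(n-1)\rceil$. Put $x'=n(\lceil x/(n-1)\rceil-1)$ and $\vartheta=2n/(2n+1)$. For $x\ge2n^2$ we have $x'\ge x/\vartheta$, and (27) gives

$$\iota(x)\le CP(Q\ge x').\tag{28}$$

**Bounding $M$.** The total $Q$ is dominated by a Poisson variable of mean $\lambda/\gamma$. For fixed parameters, $\log H(x)\sim x\log x$. Since $\vartheta<1$, (28) shows that the series in (25) converges. So $M<\infty$.

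For $x\ge2n^2$, (28), (24) and the convexity of $\log H$ now give
$$\iota(x)\le CM/H(x')\le CM\,H(x)^{-1/\vartheta}.$$
Combining this with (26),
$$\iota(x)H(x)=\iota(x)^{1-\vartheta}\big(\iota(x)H(x)^{1/\vartheta}\big)^{\vartheta}\le CM^\vartheta e^{-cx}.$$
Use this in (25) for $x>\max(2n^2,1/\varepsilon)$. For the remaining $x$, use (26) and $H(x)\le C$. The result is
$$M-1\le C\varepsilon M^\vartheta .$$
Since $\vartheta<1$ and $\varepsilon\le2$, this forces $M\le C$, and then $M\le1+C\varepsilon$. This proves the first assertion.

**The extreme queues.** We have
$$\frac{P(X>nk)}{P(X\ge nk)}\ge\frac{\pi(nk+1)}{\pi(nk)+\pi(nk+1)}\ge\frac c{1+\gamma k}.$$
Also $P(q_{\max}>k)\ge P(Q>nk)\ge P(X>nk)$. With (27) and the first assertion,
$$cP(X\ge nk)\le(1+\gamma k)P(q_{\max}>k)\le CP(q_{\min}\ge k)\le CP(X\ge nk).$$
This is the second assertion.

Finally, (6) gives $\pi(x_0)\ge c\gamma$, so $c\gamma/H(x)\le P(X\ge x)\le1/H(x)$. The quantity $\gamma\log H$ is a Riemann sum for the integral in (3). Since $q_{\min}\le\langle\phi,q\rangle\le q_{\max}$, (3) follows. ∎

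## 8. Theorem 1 is sharp

**The term $p$.** Consider M/M JSQ with fixed $n\ge2$. For $1\le k\le c/\varepsilon$, the bounds $\max\pi\le C\varepsilon$ and (6) give
$$P(Q\ge nk,\ \gamma Q\le C)\ge1/2 .$$
From such a state, choose a shortest queue. With probability at least $e^{-Ck}$, the only events in the next $k$ time units are $k$ potential services at that queue. After them $R\ge k$. By stationarity, $P(R\ge k)\ge\frac12e^{-Ck}$.

Every coupling satisfies $\max_j|q_j-Y/n|\ge R/2$. Taking $k=\lceil p\rceil$ shows that its $L^p$ error is at least $cp$ for $1\le p\le c/\varepsilon$. So the error cannot tend to zero, and no uniform tail bound can be lighter than exponential.

**The term $\log n$.** Consider continuous-time JSQ with $\gamma=n^{-2}$ and the following input:

* with probability $1/4$, a batch of arrivals with $P(a=k)=2^{-k}$ for $k\ge1$;
* with probability $1/2$, one potential service at a uniformly chosen server;
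* otherwise, nothing.

Then (A) and (B) hold with $\kappa$ independent of $n$. Here $\nu=0$ and $v=1$, so $Y/n$ has the law of $|N(0,1)|$.

Put $k_n=\lceil\frac14\log_2n\rceil$. Batches of size at least $k_n$ arrive at rate at least $n^{-1/4}/4$. So one arrives in a given time interval of length $\sqrt n$ with probability tending to one. Consider the first such batch and $k_n$ of its jobs. With probability tending to one, its queue receives no service and none of these jobs abandons before the interval ends.

By stationarity, $P(q_{\max}\ge k_n)\to1$. Thus every coupling has error at least $c\log n$ with probability tending to one. This example uses unbounded batches; we do not claim that the logarithm is necessary for JSQ with bounded inputs.
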